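\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\Sym{{\rm Sym}}
\def\eps{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Minimal systems with countable fibres]{Rigidity and flexibility of minimal systems with countable fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a minimal action of a countable group with Kazhdan's property (T) is uniquely ergodic whenever almost all fibres over its maximal equicontinuous factor are countable. For finite fibres, strong ergodicity of the action on the enveloping group suffices, and almost every fibre then has minimal cardinality. In particular, no irregular Toeplitz subshift over $\mathrm{SL}_3(\Z)$ has finite fibres.

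For amenable groups the opposite holds: every list of ergodic finite extensions of an odometer, of total degree $k\geq2$, is the list of ergodic measures of a binary Toeplitz subshift of maximal rank $k$. For arbitrary groups, we characterise the compactifications that admit irregular model sets with almost surely finite fibres.
\end{abstract}

\maketitle

\section{Introduction}

Ever since the work of Jacobs and Keane \cite{JK69}, Toeplitz flows have supplied minimal systems with unexpected ergodic behaviour. Such a flow differs from an odometer only over a meagre set. Nevertheless, it can have any finite number of ergodic measures, as shown by Williams \cite{Wi84}, and any metrizable Choquet simplex of invariant measures, as shown by Downarowicz \cite{Do91}. According to Downarowicz and Lacroix \cite{DL98}, every ergodic transformation with finite entropy and infinitely many rational eigenvalues has a strictly ergodic Toeplitz model.

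Part of this picture has been carried over to residually finite groups \cite{CP08,CP14}. For instance, Cecchi Bernales, Cortez and G\'omez \cite{CCG24} obtained Toeplitz subshifts with several ergodic measures over every countably infinite residually finite group, amenable or not. In parallel, the size of the fibres over the maximal equicontinuous factor has become a central invariant in the study of tameness and sequence entropy \cite{FGJO21,HLSY21,LXZ25}. Cortez, Drewlo, G\'omez and J\"ager \cite{CDGJ25} brought the two subjects together. Extending \cite{BJL16}, they described Toeplitz arrays as model sets. For amenable groups, they then constructed binary Toeplitz subshifts with exactly $k$ ergodic measures, all isomorphic to the odometer, whose typical fibres either have $k$ elements or are countably infinite \cite[Theorems 1.3 and 1.4]{CDGJ25}.

We address the general question behind these examples: which invariant measures are compatible with small fibres, and how does the answer depend on the group? Our first result shows that for groups with property (T) there is a strong obstruction, which is not confined to subshifts or to almost automorphic systems. Throughout, ``almost every fibre'' refers to the unique invariant measure $\nu_Z$ of the equicontinuous factor $Z$.

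\begin{theorem}\label{thm:T}
Let $G$ be a countable group with property {\rm(T)}, let $(X,G)$ be minimal, and let $\pi:X\to Z$ be a factor map onto an equicontinuous system. If almost every fibre of $\pi$ is countable, then $(X,G)$ is uniquely ergodic.

Moreover, the invariant measure is a $k$-point extension of $\nu_Z$ for some $k\in\N$, and every fibre of $\pi$ has at least $k$ elements. In particular, if $\pi$ is almost one-to-one, then it is a measure-theoretic isomorphism.
\end{theorem}

For finite fibres, a weaker assumption gives a stronger conclusion. It concerns the \textit{enveloping group} of $Z$, that is, the compact group obtained as the closure of $G$ in $\mathrm{Homeo}(Z)$.

\begin{theorem}\label{thm:SE}
Let $G$ be a countable group, let $(X,G)$ be minimal, and let $\pi:X\to Z$ be a factor map onto an equicontinuous system. Suppose that $G$ acts strongly ergodically on the enveloping group of $Z$. If almost every fibre of $\pi$ is finite, then $(X,G)$ is uniquely ergodic and
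\[
\#\pi^{-1}(z)=\min_{z'\in Z}\#\pi^{-1}(z')\quad\text{for $\nu_Z$-almost every } z\in Z.
\]
In particular, if $\pi$ is almost one-to-one, then almost every fibre is a singleton.
\end{theorem}

Hence both existence theorems of \cite{CDGJ25} fail for every odometer of a Kazhdan group, and for such groups the examples of \cite{CCG24} with several measures must have uncountable fibres. Two earlier restrictions imposed by property (T) are closely related. The ergodic measures form a closed set \cite{GW97}, and ergodic distal actions have discrete spectrum (a theorem of Chifan and Peterson, see \cite{IT18}). Neither of them limits the number of ergodic measures. For $G=\Z$, even a minimal finite-to-one extension of a regular Toeplitz flow can fail to be uniquely ergodic \cite{KJ26}.\smallskip

For amenable groups, we solve the corresponding realization problem. If almost every fibre has $k$ elements, then the ergodic measures are finite extensions of the base whose degrees add up to $k$ (Remark~\ref{rem:degrees}). It turns out that there is no other restriction.

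\begin{theorem}\label{thm:A}
Let $G$ be a countably infinite amenable group and let $H$ be a metric compactification of $G$ with Haar measure $\nu$. For $1\leq i\leq s$, let $Y_i$ be an ergodic $k_i$-point extension of $(H,\nu,G)$, and suppose $k=k_1+\dots+k_s\geq2$. Then there are a minimal subshift $X\subseteq\{0,1\}^G$, generated by a model set, and an almost one-to-one factor map $\beta:X\to H$ such that
\begin{enumerate}
\item almost every fibre of $\beta$ has exactly $k$ elements;
\item $X$ has exactly $s$ ergodic measures $\mu_1,\dots,\mu_s$, and $(X,\mu_i,G)$ is isomorphic to $Y_i$ as an extension of $H$;
\item if $H$ is an odometer, then $X$ is a Toeplitz subshift and every fibre of $\beta$ has at most $k$ elements.
\end{enumerate}
\end{theorem}

The case of an odometer with $k_1=\dots=k_s=1$ is \cite[Theorem 1.3]{CDGJ25}. The theorem of \cite{DL98} prescribes the isomorphism type, but gives no bound on the fibres. Liu \cite{Li26} recently realized arbitrary finite lists of multiplicities by almost one-to-one extensions of a circle rotation. There, the multiplicities count atoms of conditional measures rather than points of topological fibres.

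The construction uses compact sets which look the same near any two of their points on a common orbit. This is a variant of the self similarity of windows in \cite{FGJO21,CDGJ25}, made precise in Definition~\ref{def:ss}. For an arbitrary group, the existence of such a set is also necessary.

\begin{theorem}\label{thm:C}
Let $H$ be a metric compactification of a countably infinite group $G$. The following are equivalent.
\begin{enumerate}
\item There is an irregular almost automorphic system with maximal equicontinuous factor $H$, almost all of whose fibres are finite.
\item $H$ contains a self similar set.
\item For every $k\geq2$ there is a subshift of $\{0,1\}^G$ as in {\rm(1)}, with $k$ elements in almost every fibre and exactly $k$ ergodic measures, all isomorphic to $\nu$.
\end{enumerate}
\end{theorem}

Together with a theorem of Salehi Golsefidy \cite{SG19}, our results settle the existence question for the $p$-adic congruence odometers of integer matrix groups.

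\begin{corollary}\label{cor:congruence}
Let $G\leq\mathrm{GL}_m(\Z)$ be infinite and finitely generated, let $p$ be a prime, and let $H$ be the closure of $G$ in $\mathrm{GL}_m(\Z_p)$. Denote by $\mathbf G^\circ$ the identity component of the Zariski closure of $G$.
\begin{enumerate}
\item If $\mathbf G^\circ$ is perfect, then every irregular Toeplitz subshift over $H$ has almost surely infinite fibres.
\item Otherwise, for every $k\geq2$ there is an irregular binary Toeplitz subshift over $H$ with maximal rank $k$ and exactly $k$ ergodic measures.
\end{enumerate}
\end{corollary}

\noindent\textit{Organisation of the article.}\quad Section~\ref{sec:background} fixes the terminology. In Section~\ref{sec:families}, a transfinite induction shows that under property (T) countable fibres can be split equivariantly into clopen pieces. Section~\ref{sec:rigidity} combines this with strong ergodicity to prove Theorems~\ref{thm:T} and~\ref{thm:SE}. Self similar sets are the subject of Section~\ref{sec:ss}, and Section~\ref{sec:windows} turns them into windows, which gives Theorems~\ref{thm:A} and~\ref{thm:C}. Section~\ref{sec:applications} contains the proof of Corollary~\ref{cor:congruence}, consequences for sequence entropy, and an example showing that countable fibres do not force regularity.

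\section{Definitions and background}\label{sec:background}

A \textbf{dynamical system} $(X,G)$ is an action of a countable group by homeomorphisms of a compact metric space. Invariant measures are Borel probability measures, and \textbf{uniquely ergodic} means that there is exactly one. A factor map between minimal systems is \textbf{almost one-to-one} if some fibre is a singleton. The points with this property are then dense. We write $[k]=\{0,\dots,k-1\}$ and denote its permutation group by $\Sym(k)$. Finite sets count as countable.

\subsection{Equicontinuous factors and their fibres}\label{sub:equi}
Let $(Z,G)$ be minimal and equicontinuous. Its enveloping group $H$ is compact, metrizable and transitive on $Z$ \cite{Au88}. We equip $H$ with its normalized Haar measure $\nu$ and a bi-invariant metric $d$. The action of $G$ on $H$ by left translation is minimal and ergodic. Fix $z_*\in Z$. The map $q:H\to Z$, $q(h)=hz_*$, is open, and $\nu_Z=q_*\nu$. For a factor map $\pi:X\to Z$ we put
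\[
F(h)=\pi^{-1}(q(h)),\qquad h\in H.
\]
Then $F$ is upper semicontinuous and $F(gh)=gF(h)$. By ergodicity, $\#F$ is almost surely constant.

If $X$ is minimal and $\pi$ is almost one-to-one, then $X$ is called \textbf{almost automorphic}, and $Z$ is its maximal equicontinuous factor. In this case we also say that $X$ lies \textbf{over $Z$}. It is \textbf{regular} if almost every fibre is a singleton, and \textbf{irregular} otherwise. Its \textbf{maximal rank} is $\sup_h\#F(h)$.

A \textbf{metric compactification} of an infinite group $G$ is a compact metrizable group $H$ containing $G$ as a dense subgroup. It is its own enveloping group, it has no isolated points, and $G$ acts freely on it. By an \textbf{odometer} we mean a totally disconnected metric compactification. On an odometer we take $d$ to be an ultrametric with values in $\{0\}\cup\{2^{-n}:n\geq0\}$. Almost automorphic subshifts over odometers are Toeplitz subshifts \cite{CP08}.

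A \textbf{cocycle} is a Borel map $c:G\times Z\to\Sym(k)$ with $c(g'g,z)=c(g',gz)c(g,z)$. We may assume this identity everywhere, after changing $c$ on an invariant null set. The action $g(z,i)=(gz,c(g,z)i)$ on $Z\times[k]$, with the product of $\nu_Z$ and the uniform measure, is called a \textbf{$k$-point extension}, or an extension of \textbf{degree} $k$.

\begin{remark}\label{rem:degrees}
Every invariant measure on $Z\times[k]$ projects to $\nu_Z$, and is therefore absolutely continuous with respect to the product measure. So the ergodic measures are exactly the ergodic components of the product measure. These are $k_i$-point extensions with $\sum_ik_i=k$. If almost every fibre of $\pi$ has $k$ elements, then a Borel enumeration of the fibres identifies $X$ with such an action over an invariant conull subset of $Z$. The same description then applies to $X$.
\end{remark}

\subsection{Strong ergodicity and property (T)}
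The action of $G$ on $(H,\nu)$ is \textbf{strongly ergodic} if $\nu(A_n)(1-\nu(A_n))\to0$ for all measurable sets $A_n$ such that $\nu(gA_n\triangle A_n)\to0$ for every $g\in G$. This holds whenever the action has a spectral gap, and in particular whenever $G$ has \textbf{property (T)}. We use the latter in the following form \cite[Proposition 1.1.9]{BHV08}.
\begin{itemize}
\item[(T)] There are a finite set $S\subseteq G$ and $\kappa>0$ such that, in any unitary or orthogonal representation of $G$, every unit vector $v$ with $\max_{s\in S}\|sv-v\|<\kappa$ is at distance less than $1/2$ from an invariant vector.
\end{itemize}

\subsection{Model sets}
Let $H$ be a metric compactification, and let $G$ act on $\{0,1\}^G$ by $(gx)(g')=x(g'g)$. A \textbf{window} $W\subseteq H$ is \textbf{proper} if it is the closure of its interior, and \textbf{irredundant} if $Wu\neq W$ for all $u\neq1_H$. For proper $W$, the set $\Omega_W=H\setminus G\,\partial W$ is residual. Each $y\in\Omega_W$ defines a \textbf{model set} $x_y\in\{0,1\}^G$ by $x_y(g)=1_W(gy)$. We denote the closure of $\{x_y:y\in\Omega_W\}$ by $X_W$.

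\begin{proposition}[{\cite[Theorem 1.1]{CDGJ25}}]\label{prop:model}
If $W$ is proper and irredundant, then $X_W$ is minimal and has an almost one-to-one factor map $\beta:X_W\to H$ with $\beta(x_y)=y$. For any dense set $\Omega\subseteq\Omega_W$, the fibre $\beta^{-1}(h)$ is the set of limit points of $x_y$ as $y\to h$ within $\Omega$.
\end{proposition}
\begin{proof}
The map $y\mapsto x_y$ is continuous and equivariant on $\Omega_W$. Hence $X_W$ is the orbit closure of $x_{y_0}$, for any $y_0\in\Omega_W$. The window $Wy_0^{-1}$ is proper and irredundant, and its boundary avoids $G$. For such a window, the cited theorem gives a factor map $\beta_0:X_W\to H$ with $\beta_0^{-1}(1_H)=\{x_{y_0}\}$. Every minimal subset then contains $x_{y_0}$, so $X_W$ is minimal. Put $\beta(x)=\beta_0(x)y_0$. The remaining claims follow by continuity.
\end{proof}

\section{Equivariant families of countable compact sets}\label{sec:families}

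Let $H$ be as in Section~\ref{sub:equi} and let $(Y,G)$ be a dynamical system. An \textbf{equivariant family} is a Borel map $C$, from an invariant conull Borel subset of $H$ to the space of compact subsets of $Y$, such that $C(gh)=gC(h)$. We discard invariant null sets without comment.

We need some standard facts from \cite{Ke95}. The Cantor--Bendixson derivatives $C^{(\alpha)}(h)$, for countable ordinals $\alpha$, are again equivariant families. If all $C(h)$ are countable, then $C^{(\alpha)}\equiv\emptyset$ for some countable $\alpha$, because the Cantor--Bendixson rank is bounded on analytic collections of countable compact sets \cite[Section 34.D and Theorem 35.23]{Ke95}. A countable compact set is zero-dimensional, so that clopen subsets of its closed subsets extend to clopen subsets of the whole. Such extensions can be chosen measurably in $h$: take the first suitable member of a countable base of $Y$ that is closed under finite unions. Finally, Borel sets with countable sections are countable unions of Borel graphs, so we may count measurably in their sections.

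The first lemma is a measured version of the classical fact that, for Kazhdan groups, sets which are invariant up to finite errors differ finitely from invariant sets. The argument is that of the Delorme--Guichardet theorem, whose version for groupoids is due to Anantharaman-Delaroche \cite{AD05}.

\begin{lemma}\label{lem:FW}
Suppose $G$ has property {\rm(T)}. Let $I\subseteq H\times Y$ be an invariant Borel set with countable sections $I_h$. Let $A\subseteq I$ be Borel, with $gA_h\triangle A_{gh}$ finite for all $g$ and almost all $h$. Then there is an invariant Borel set $A'\subseteq I$ such that $A'_h\triangle A_h$ is finite for almost all $h$.
\end{lemma}
\begin{proof}
Let $\mathcal A_h$ be the countable collection of all $B\subseteq I_h$ for which $B\triangle A_h$ is finite. Then $g\mathcal A_h=\mathcal A_{gh}$. Fix $t>0$. Since $\#(B\triangle B')=\|1_B-1_{B'}\|_2^2$, Schoenberg's theorem \cite[Theorem C.3.2]{BHV08} gives a real Hilbert space $\mathcal H_h$ generated by unit vectors $e_B$, $B\in\mathcal A_h$, with
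\[
\langle e_B,e_{B'}\rangle=\exp(-t\,\#(B\triangle B')).
\]
The isometries $e_B\mapsto e_{gB}$ define an orthogonal representation of $G$ on $\int^\oplus\mathcal H_h\,d\nu(h)$. The unit vector $v=(e_{A_h})_h$ satisfies
\[
\|sv-v\|^2=2\int\bigl(1-\exp(-t\,\#(sA_h\triangle A_{sh}))\bigr)\,d\nu(h),
\]
and this tends to $0$ as $t\to0$. For small $t$, there is thus an invariant vector $\xi$ with $\|\xi-v\|<1/2$.

The collections $\mathcal B_h=\{B\in\mathcal A_h:\|e_B-\xi_h\|<1/2\}$ satisfy $g\mathcal B_h=\mathcal B_{gh}$. They are non-empty with positive probability, hence almost surely. Any $B,B'\in\mathcal B_h$ satisfy $\|e_B-e_{B'}\|<1$, that is, $\#(B\triangle B')<t^{-1}\log2$. Therefore $\{1_B:B\in\mathcal B_h\}$ is bounded in the affine Hilbert space $1_{A_h}+\ell^2(I_h)$, and has a unique circumcentre $f_h$. Uniqueness implies $f_{gh}(gy)=f_h(y)$. The centre is measurable in $h$, being the limit of any sequence of rational convex combinations of the $1_B$ that minimizes the enclosing radius. Put $A'_h=\{y\in I_h:f_h(y)>1/2\}$. As $f_h-1_{A_h}\in\ell^2(I_h)$, the set $A'_h\triangle A_h$ is finite.
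\end{proof}

\begin{proposition}\label{prop:separation}
Suppose $G$ has property {\rm(T)}. Let $C$ be an equivariant family of countable sets, and let $M_0,M_1\subseteq C$ be disjoint equivariant families of finite sets. Then there is an equivariant family $U$ such that $U(h)$ is clopen in $C(h)$, contains $M_1(h)$ and is disjoint from $M_0(h)$.
\end{proposition}
\begin{proof}
Let $P_\alpha=C^{(\alpha)}\cup M_0\cup M_1$. Call a countable ordinal $\alpha$ \textit{admissible} if the assertion holds with $P_\alpha$ in place of $C$. Large ordinals are admissible, since then $P_\alpha=M_0\cup M_1$. Let $\lambda$ be the least admissible ordinal, with corresponding family $U$. We have to show that $\lambda=0$.

Extend $U(h)$ measurably to a clopen subset $V(h)$ of $C(h)$. For $g\in G$, the set
\[
D_g(h)=V(h)\,\triangle\,g^{-1}V(gh)
\]
is compact. It is disjoint from $P_\lambda(h)$, because $U$ is equivariant.\smallskip

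\textit{Case 1: $\lambda=\alpha+1$.} All points of $I_h=P_\alpha(h)\setminus P_\lambda(h)$ are isolated in $P_\alpha(h)$. So the compact set $D_g(h)\cap P_\alpha(h)\subseteq I_h$ is finite, and Lemma~\ref{lem:FW} applies to $A_h=V(h)\cap I_h$. The resulting sets $U(h)\cup A'_h$ are equivariant. They differ from $V(h)\cap P_\alpha(h)$ in finitely many isolated points, and so they are clopen in $P_\alpha(h)$. Since $I_h$ avoids $M_0(h)\cup M_1(h)$, the ordinal $\alpha$ is admissible. This contradicts the choice of $\lambda$.\smallskip

\textit{Case 2: $\lambda$ is a non-zero limit ordinal.} Now $P_\lambda=\bigcap_{\alpha<\lambda}P_\alpha$. By compactness, for each $h$ there is an $\alpha<\lambda$ such that $P_\alpha(h)$ avoids $\bigcup_{s\in S}D_s(h)$. As $\lambda$ is countable, a single $\alpha<\lambda$ works outside a set of measure less than $\kappa^2/2$.

Let $\mathcal U_h$ be the countable collection of clopen subsets of $P_\alpha(h)$ that contain $M_1(h)$ and avoid $M_0(h)$. The group acts unitarily on $\int^\oplus\ell^2(\mathcal U_h)\,d\nu(h)$. Let $v_h$ be the basis vector corresponding to $V(h)\cap P_\alpha(h)$. By the choice of $\alpha$, we have $\|sv-v\|<\kappa$ for $s\in S$. So there is an invariant vector $\xi$ with $\|\xi-v\|<1/2$.

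Whenever $\|\xi_h-v_h\|<1/2$, exactly one member $U'(h)$ of $\mathcal U_h$ satisfies $|\xi_h(U'(h))|>1/2$. The set of all $h$ for which there is exactly one such member is invariant and has positive measure, so it is conull. The family $U'$ is equivariant. Hence $\alpha$ is admissible, which is again a contradiction.
\end{proof}

We now return to the fibres $F$ of a factor map $\pi:X\to Z$. Let $N\subseteq F$ be an equivariant family of finite sets. A \textbf{labelling along $N$} is a Borel family of continuous maps $r_h:F(h)\to N(h)\cup\{*\}$ such that
\[
r_h(x)=x\ \text{ for } x\in N(h)\qquad\text{and}\qquad r_{gh}(gx)=g\,r_h(x)\ \text{ for } x\in F(h).
\]
Here $*$ is an additional isolated point fixed by $G$.

\begin{corollary}\label{cor:labelling}
A labelling along $N$ exists if $F$ is almost surely finite, or if $G$ has property {\rm(T)} and $F$ is almost surely countable.
\end{corollary}
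\begin{proof}
In the first case, send $F(h)\setminus N(h)$ to $*$. In the second, apply Proposition~\ref{prop:separation} in $X\times X$ to $C=F\times N$, where $M_1$ is the diagonal of $N\times N$ and $M_0=(N\times N)\setminus M_1$. Put $r_h(x)=m$ if $m$ is the only element of $N(h)$ with $(x,m)\in U(h)$. If there is no such element or more than one, put $r_h(x)=*$.
\end{proof}

\section{Unique ergodicity over strongly ergodic factors}\label{sec:rigidity}

\subsection{Comparison of nearby fibres}
Right translations of $H$ commute with $G$. Hence, if $M$ is an equivariant family, so is $h\mapsto M(hu)$, and for $u$ near $1_H$ the two families are close in measure. We will show that, as far as labels are concerned, they agree on a set of positive measure which does not depend on $u$. The tool for this is a known property of increasing approximations of strongly ergodic equivalence relations (compare \cite{JS87,GT16}).

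\begin{lemma}\label{lem:atom}
Suppose $G$ acts strongly ergodically on $H$. For $g\in G$, let $\eps_g$ be a measurable and almost surely positive function on $H$. For $\delta>0$, let $\mathcal I_\delta$ be the $\sigma$-algebra of measurable sets $A$ such that, for all $g\in G$,
\[
1_A(gh)=1_A(h)\quad\text{for almost every $h$ with }\eps_g(h)>\delta.
\]
Then $\mathcal I_\delta$ has an atom of positive measure for some $\delta>0$.
\end{lemma}
\begin{proof}
Otherwise there are sets $A_n\in\mathcal I_{1/n}$ of measure $1/2$. They satisfy $\nu(A_n\triangle g^{-1}A_n)\leq\nu(\{\eps_g\leq1/n\})\to0$, contrary to strong ergodicity.
\end{proof}

Given a labelling $r$, let $3\eta(h)>0$ be the least distance between two points of $F(h)$ with different labels. If only one label occurs, let $\eta(h)=1$. Denote by $V(h)$ the open $\eta(h)$-neighbourhood of $F(h)$ in $X$. We extend $r_h$ to $V(h)$ by giving each point the label of any point of $F(h)$ at distance less than $\eta(h)$. The level sets of the extension are open and at mutual distance at least $\eta(h)$.

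\begin{proposition}\label{prop:nearby}
Suppose $G$ acts strongly ergodically on $H$. Let $M\subseteq N\subseteq F$, where $M$ and $N$ are equivariant families of non-empty finite sets, and let $r$ be a labelling along $N$. Then there are an open neighbourhood $B$ of $1_H$ and a set of positive measure of points $h$ such that
\begin{equation}\label{eq:nearby}
M(hu)\subseteq V(h)\quad\text{and}\quad r_h(M(hu))=M(h)
\end{equation}
for almost every $u\in B$.
\end{proposition}
\begin{proof}
For $u\in H$, let $A_u$ be the set of $h$ for which \eqref{eq:nearby} fails. Note that \eqref{eq:nearby} holds if the Hausdorff distance between $M(hu)$ and $M(h)$ is less than $\eta(h)$. By Lusin's theorem and right invariance of $\nu$, this distance tends to $0$ in measure as $u\to1_H$. Therefore
\begin{equation}\label{eq:small}
\nu(A_u)\to0\quad\text{as } u\to1_H.
\end{equation}

For $g\in G$, the set
\[
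V_g(h)=\{x\in V(h)\cap g^{-1}V(gh):r_{gh}(gx)=g\,r_h(x)\}
\]
is open and contains $F(h)$. Let $\eps_g(h)$ be the supremum of all $t\leq1$ such that $F(hu)\subseteq V_g(h)$ whenever $d(u,1_H)<t$. It is positive by upper semicontinuity. It is measurable, because for each $t$ the condition fails on an analytic set. Lemma~\ref{lem:atom} yields $\delta>0$ and an atom $E$ of $\mathcal I_\delta$.

Suppose $d(u,1_H)<\delta$. For almost every $h$ with $\eps_g(h)>\delta$ we have $M(hu)\subseteq V_g(h)$ and $M(ghu)=gM(hu)$. It follows that $M(ghu)\subseteq V(gh)$ and
\[
r_{gh}(M(ghu))=g\,r_h(M(hu)).
\]
So \eqref{eq:nearby} holds at $h$ if and only if it holds at $gh$. This means that $A_u\in\mathcal I_\delta$, and hence $\nu(A_u\cap E)\in\{0,\nu(E)\}$. By \eqref{eq:small}, we get $\nu(A_u\cap E)=0$ for all $u$ in an open neighbourhood $B$ of $1_H$. Fubini's theorem now gives the assertion for almost every $h\in E$.
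\end{proof}

\subsection{Proof of Theorems~\ref{thm:T} and~\ref{thm:SE}}
In both theorems, $G$ acts strongly ergodically on $H$ and Corollary~\ref{cor:labelling} applies.\smallskip

\textit{Existence and form of invariant measures.} The last non-empty Cantor--Bendixson derivative of a countable fibre is finite. Integrating the uniform measures on these sets against $\nu_Z$ gives an invariant measure.

Let $\mu=\int\mu_z\,d\nu_Z(z)$ be the disintegration of an ergodic measure. The function $x\mapsto\mu_{\pi(x)}(\{x\})$ is invariant. It is almost surely positive, since the fibres are countable. Thus it is constant, and $\mu_z$ is uniform on a set of $k$ points for some $k\in\N$. Hence $\mu$ is a $k$-point extension of $\nu_Z$, and $M(h)=\operatorname{supp}\mu_{q(h)}$ is an equivariant family.\smallskip

\textit{Uniqueness.} Suppose $\mu'\neq\mu$ is another ergodic measure, with family $M'$. The two measures are mutually singular, so $M$ and $M'$ are disjoint. Apply Proposition~\ref{prop:nearby} with $N=M\cup M'$, and fix $h$ and $B$ as given there. Pick $x'\in M'(h)$. The set
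\[
Q=\{x\in V(h):r_h(x)=x'\}\cap\pi^{-1}(q(hB))
\]
is an open neighbourhood of $x'$. Let $P=\{h'\in H:\mu_{q(h')}(Q)>0\}$. By \eqref{eq:nearby}, we have $\nu(P\cap hB)=0$.

Let $L$ be the stabilizer of $z_*$ in $H$. Then $PL=P$, and up to a null set $P$ is contained in $hBL$. The latter is a union of countably many sets $hBl$ with $l\in L$. Hence $\nu(P)=0$, that is, $\mu(Q)=0$. This is impossible, since invariant measures of minimal systems have full support. So there is only one ergodic measure, and therefore only one invariant measure.\smallskip

\textit{The lower bound for all fibres.} Apply Proposition~\ref{prop:nearby} with $N=M$. For a dense set of $u\in B$, the fibre $F(hu)$ contains $k$ points at mutual distance at least $\eta(h)$. This condition is closed in $u$, so it holds for all $u\in B$. Every orbit in $H$ meets $hB$, and thus every fibre has at least $k$ elements. This proves Theorem~\ref{thm:T}.

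If almost all fibres are finite, then the uniform measures on the fibres define an invariant measure, which has to be $\mu$. So $\#F=k$ almost surely, and Theorem~\ref{thm:SE} follows.\qed

\begin{remark}
Apart from strong ergodicity, property (T) was needed only to produce labellings. We do not know whether strong ergodicity alone suffices in Theorem~\ref{thm:T}.
\end{remark}

\section{Self similar sets}\label{sec:ss}

In this section and the next, $H$ is a metric compactification of a countably infinite group $G$. In \cite{FGJO21,CDGJ25}, the fibres of a model set are controlled by comparing the window near different boundary points of one orbit. We impose such a condition on a nowhere dense set, around which the window will be built, and we allow a twist by a cocycle.

\begin{definition}\label{def:ss}
Let $K\subseteq H$ be compact and nowhere dense, with $\nu(K)>0$. Let $c:G\times H\to\Sym(k)$ be a cocycle and let $b_n:K\to\Sym(k)$, $n\in\N$, be locally constant. A point $z\in K$ is \textbf{coherent} if, for every $g\in G$ with $gz\in K$, there are a neighbourhood $U$ of $z$ and $n_0\in\N$ such that
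\begin{gather}
K\cap U=g^{-1}K\cap U,\label{eq:ss}\\
b_n(gp)=c(g,z)\,b_n(p)\quad\text{for all }p\in K\cap U\text{ and } n\geq n_0.\label{eq:twist}
\end{gather}
We say that $K$ \textbf{carries $c$} if, for some choice of $(b_n)$, almost every point of $K$ is coherent. It \textbf{strictly carries $c$} if every point is coherent. We call $K$ \textbf{self similar} if it carries the trivial cocycle. In that case one can take $b_n\equiv\mathrm{id}$, and only \eqref{eq:ss} matters.
\end{definition}

\begin{proposition}\label{prop:necessary}
If some irregular almost automorphic system over $H$ has almost surely finite fibres, then $H$ contains a self similar set.
\end{proposition}
\begin{proof}
Let $k\geq2$ be the almost sure value of $\#F$, and put
\[
\sigma(h)=\max_{x_1,\dots,x_k\in F(h)}\ \min_{i\neq j}\operatorname{dist}(x_i,x_j).
\]
This function is upper semicontinuous and almost surely positive, and it vanishes on a dense set. Choose $t>0$ such that $\{\sigma=t\}$ is null and $K=\{\sigma\geq t\}$ is not. Then $K$ is compact and nowhere dense.

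For almost every $z\in K$, we have $\#F(z)=k$ and the orbit of $z$ avoids $\{\sigma=t\}$. Fix such a point, and let $gz\in K$. Suppose $z_n\to z$ within $K$, and take $k$ points of $F(z_n)$ at mutual distance at least $t$. Every limit of these tuples enumerates $F(z)$. Hence every limit of their images under $g$ enumerates $F(gz)$, whose points have mutual distance greater than $t$. So $gz_n\in K$ for large $n$. The same argument for $g^{-1}$ at the point $gz$ gives the other inclusion in \eqref{eq:ss}.
\end{proof}

For amenable groups, every cocycle is carried by some set. This is the only place in our construction where amenability enters.

\begin{proposition}\label{prop:amenable}
If $G$ is amenable, then every cocycle $c:G\times H\to\Sym(k)$ is strictly carried by some set $K$.
\end{proposition}
\begin{proof}
By the theorem of Ornstein and Weiss \cite{OW80}, there is an invariant conull Borel set $H_0$ on which the orbit relation is an increasing union of Borel equivalence relations $R_n$ with finite classes. We may assume $H_0\cap G=\emptyset$. Let $T_n(z)=\{g\in G:(gz,z)\in R_n\}$. These sets are finite, since the action is free. Choose a Borel selector $z\mapsto\gamma_n(z)z$ for $R_n$, with $\gamma_n(z)\in G$, and put $b_n(z)=c(\gamma_n(z),z)^{-1}$. For $g\in T_n(z)$ we have $\gamma_n(z)=\gamma_n(gz)g$, and therefore
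\begin{equation}\label{eq:coboundary}
b_n(gz)=c(g,z)\,b_n(z)\quad\text{for } g\in T_n(z).
\end{equation}
By Lusin's theorem, there is a compact set $K_0\subseteq H_0$ with $\nu(K_0)>1/2$ on which all the maps $T_n$, $b_n$ and $c(g,\cdot)$ are locally constant. It is nowhere dense, as it avoids $G$. The sets $\Sigma_n=\bigcup_{z\in K_0}T_n(z)$ are finite.

We define compact sets $K_0\supseteq K_1\supseteq\dots$ inductively. Given $K_{n-1}$, choose a compact set $L_n\subseteq K_{n-1}$ on which all the maps $z\mapsto1_{K_{n-1}}(gz)$, $g\in G$, are locally constant, and such that $\nu(K_{n-1}\setminus L_n)<2^{-n-2}/\#\Sigma_n$. Let
\[
K_n=\{z\in L_n: gz\in L_n\text{ for all } g\in T_n(z)\text{ with } gz\in K_{n-1}\}.
\]
The set of group elements occurring in this condition is locally constant on $L_n$, so $K_n$ is closed. Moreover, $K_{n-1}\setminus K_n\subseteq\Sigma_n^{-1}(K_{n-1}\setminus L_n)$. Hence $K=\bigcap_nK_n$ has measure at least $1/4$.

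The set $K_n$ is the union of those classes of $R_n|_{K_{n-1}}$ which lie in $L_n$. As the relations increase, induction shows that each $K_m$ with $m\geq n$ is a union of classes of $R_n|_{K_{n-1}}$. Consequently,
\begin{equation}\label{eq:saturated}
gp\in K\iff gp\in K_{n-1}\qquad\text{for } p\in K\text{ and } g\in T_n(p).
\end{equation}

Now let $z,gz\in K$, and choose $n$ with $g\in T_n(z)$. For all $p\in K$ close to $z$, local constancy gives $g\in T_n(p)$, $gp\in K_{n-1}$ and $c(g,p)=c(g,z)$. Then $gp\in K$ by \eqref{eq:saturated}, and \eqref{eq:twist} holds with $n_0=n$ by \eqref{eq:coboundary}. The other inclusion in \eqref{eq:ss} follows by applying this to $g^{-1}$ at $gz$.
\end{proof}

\section{Construction of windows with prescribed fibres}\label{sec:windows}

All radii in this section are chosen so that the corresponding level sets of the distance function are null. This excludes only countably many values each time. On an odometer we also avoid the powers of $2$, so that these level sets are empty.

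\subsection{Irredundancy}
We first set aside a part of the window whose only purpose is to destroy symmetries.

\begin{lemma}\label{lem:marker}
Let $K\subseteq H$ be compact and nowhere dense, with $\nu(K)>0$. There are an open ball $B$ with $\nu(K\cap B)>0$ and an open set $J$ such that
\begin{enumerate}
\item $\ol J$ is disjoint from $K\cup\ol B$, and $\nu(\partial J)=0$;
\item $\ol J\cup W'$ is irredundant for every closed set $W'\subseteq B$ with $\nu(\partial W')>0$;
\item if $H$ is an odometer, then $\partial J$ is a single point whose orbit avoids $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pick $z_0$ outside the meagre set $GK$, and a closed ball $Q$ around $z_0$ that avoids $K$. Choose points $p_j\to z_0$ and radii $\eps_j$, strictly decreasing to $0$, such that the balls $B_{2\eps_j}(p_j)$ are pairwise disjoint subsets of $Q\setminus\{z_0\}$. Let $J=\bigcup_{j\geq1}B_{\eps'_j}(p_j)$, where $0<\eps'_j<\eps_{j+1}$. Let $B$ be a ball of diameter less than $\eps_1$, centred in the support of $\nu|_K$, whose closure avoids $Q$. Then (1) and (3) hold.

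Let $W=\ol J\cup W'$ and suppose $Wu=W$. Then $(\partial W)u=\partial W$. Since $\partial W$ has positive measure and lies in $B$ up to a null set, we get $B\cap Bu\neq\emptyset$, and so $d(u,1_H)<\eps_1$. If $u\neq1_H$, then $\eps_{j+1}<d(u,1_H)\leq\eps_j$ for some $j$. But then $p_j\in W$ and $p_ju\notin W$, a contradiction.
\end{proof}

\subsection{Colouring the complement}
Next, we colour thin shells around $K$, running cyclically through $k$ colours. Cyclic filling goes back to Williams \cite{Wi84}. Here the colours are in addition permuted by the maps $b_n$.

\begin{lemma}\label{lem:colouring}
Suppose $K$ carries $c$. There are a dense open set $O\subseteq H\setminus K$ with $\nu(K\cup O)=1$ and a locally constant map $\ell:O\to[k]$ such that
\begin{enumerate}
\item $K\subseteq\ol{\ell^{-1}(i)}$ for every $i\in[k]$;
\item if $z$ is coherent and $gz\in K$, then all $y\in O$ sufficiently close to $z$ satisfy $gy\in O$ and $\ell(gy)=c(g,z)\ell(y)$.
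\end{enumerate}
If $H$ is an odometer, then $O=H\setminus K$.
\end{lemma}
\begin{proof}
Put $\rho(y)=d(y,K)$ and $b_0\equiv\mathrm{id}$. We choose radii $t_n$ decreasing to $0$, with $t_0>\operatorname{diam}H$, such that the shells $O_n=\{t_{n+1}<\rho<t_n\}$ satisfy the following conditions for $n\geq0$.
\begin{itemize}
\item[(a)] $b_{\lfloor n/k\rfloor}$ is constant on every subset of $K$ of diameter at most $2t_n$.
\item[(b)] Every point of $K$ is at distance less than $t_n$ from $O_n$.
\end{itemize}
Condition (a) holds if $t_n$ is small. For (b), consider the sets of those $z\in K$ for which $B_{t_n}(z)$ meets $\{\rho>t\}$. They are open in $K$ and increase as $t\downarrow0$. They cover $K$, since $K$ is nowhere dense. By compactness, (b) holds for all sufficiently small $t_{n+1}$.

Let $O=\bigcup_nO_n$. Its complement consists of $K$ and the level sets $\{\rho=t_n\}$, so $O$ has the stated properties. For $y\in O_n$, take any $p\in K$ with $d(y,p)<t_n$ and define
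\[
\ell(y)=b_{\lfloor n/k\rfloor}(p)\,(n\bmod k).
\]
By (a), this is well defined and locally constant. Let $z\in K$ and $m\in\N$. By (b), the shells $O_{mk},\dots,O_{mk+k-1}$ contain points within distance $t_{mk}$ of $z$ whose colours are $b_m(z)(0),\dots,b_m(z)(k-1)$. This proves (1).

In the situation of (2), suppose \eqref{eq:ss} and \eqref{eq:twist} hold on $U=B_{2\delta}(z)$, and let $y\in O_n$ with $d(y,z)<\delta$. The points of $K$ nearest to $y$ lie in $U$, and so do the points of $g^{-1}K$ nearest to $y$. Hence $\rho(gy)=d(y,g^{-1}K)=\rho(y)$ and $gy\in O_n$. If $p\in K$ is nearest to $y$, then $gp\in K$ and $d(gy,gp)<t_n$. Since $n\to\infty$ as $y\to z$, assertion (2) follows from \eqref{eq:twist}.
\end{proof}

\begin{proposition}\label{prop:window}
Suppose $K$ carries a cocycle $c:G\times H\to\Sym(k)$, where $k\geq2$. Then there are a proper irredundant window $W$, an invariant conull Borel set $H_1$ and a Borel bijection
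\[
H_1\times[k]\to\beta^{-1}(H_1)\subseteq X_W,\qquad(h,i)\mapsto x_{h,i},
\]
such that $\beta(x_{h,i})=h$ and $gx_{h,i}=x_{gh,c(g,h)i}$. If $H$ is an odometer and $K$ strictly carries $c$, then all fibres of $\beta$ have at most $k$ elements.
\end{proposition}
\begin{proof}
Take $B$ and $J$ from Lemma~\ref{lem:marker}, and $O$ and $\ell$ from Lemma~\ref{lem:colouring}.\smallskip

\textit{The window.} The cocycle defines a finite extension of $H$ on $H\times\{(i,j)\in[k]^2:i\neq j\}$. Let $E_1,\dots,E_m$ be its ergodic components. Each of them projects onto a conull subset of $H$. Choose open balls $B_1,\dots,B_m$ with pairwise disjoint closures in $B$, each meeting $K$ in positive measure. For $1\leq a\leq m$, choose $i_a\neq j_a$ such that
\begin{equation}\label{eq:pairs}
\nu(\{z\in K\cap B_a:(z,i_a,j_a)\in E_a\})>0.
\end{equation}
Define $\varphi:H\times[k]\to\{0,1\}$ by
\[
\varphi(y,i)=1\iff y\in J,\ \text{ or }\ y\in B_a\text{ and } i=i_a\text{ for some } a.
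\]
It is locally constant in $y$ outside the closed null set $D=\partial J\cup\bigcup_a\partial B_a$. So $f(y)=\varphi(y,\ell(y))$ is locally constant on the dense open set $O\setminus D$. Let $W$ be the closure of $\{y\in O\setminus D:f(y)=1\}$.

This window is proper, and $1_W=f$ on $O\setminus D$. It has the form $\ol J\cup W'$ with $W'\subseteq B$ closed. Lemma~\ref{lem:colouring}(1) gives $K\cap B_1\subseteq\partial W'$. Hence $W$ is irredundant. We apply Proposition~\ref{prop:model} with the residual set $\Omega=\{y:Gy\subseteq O\setminus D\}$.\smallskip

\textit{The fibres.} Call $h\in H$ \textit{good} if its orbit meets $K$, avoids $D$, and consists of points of $O$ and coherent points of $K$. The good points form an invariant conull set. For good $h$ and $i\in[k]$, put
\[
x_{h,i}(g)=\begin{cases}f(gh)&\text{if } gh\in O,\\ \varphi(gh,c(g,h)i)&\text{if } gh\in K.\end{cases}
\]
The cocycle identity gives $gx_{h,i}=x_{gh,c(g,h)i}$.

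Fix $g_0$ with $g_0h\in K$, and let $i(y)=c(g_0,h)^{-1}\ell(g_0y)$ for $y\in\Omega$. Suppose $gh\in K$. Applying Lemma~\ref{lem:colouring}(2) at $g_0h$, we obtain
\[
\ell(gy)=c(gg_0^{-1},g_0h)\,\ell(g_0y)=c(g,h)\,i(y)
\]
for all $y\in\Omega$ close to $h$. If instead $gh\in O$, then $f$ is constant near $gh$. So for each $g\in G$ we have $x_y(g)=x_{h,i(y)}(g)$ once $y\in\Omega$ is close enough to $h$. By Lemma~\ref{lem:colouring}(1), $i(y)$ takes all $k$ values in every neighbourhood of $h$. Therefore
\begin{equation}\label{eq:fibre}
\beta^{-1}(h)=\{x_{h,i}:i\in[k]\}\quad\text{for every good } h.
\end{equation}

By \eqref{eq:pairs} and ergodicity, for almost every $h$ and all $i\neq j$ there are $g$ and $a$ with $gh\in K\cap B_a$, $c(g,h)i=i_a$ and $c(g,h)j=j_a$. Then $x_{h,i}(g)=1$ and $x_{h,j}(g)=0$. So the $k$ arrays in \eqref{eq:fibre} are distinct for all $h$ in an invariant conull Borel set $H_1$ of good points.\smallskip

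\textit{The strict case.} On an odometer we have $O=H\setminus K$, and $D$ is a single point $z_0\notin GK$. If $K$ strictly carries $c$, then all points of $GK$ are good, and \eqref{eq:fibre} applies to them. For $h\notin GK$, at most one $g$ satisfies $gh\in\partial W\subseteq K\cup\{z_0\}$, because the action is free. The fibre over such a point has at most $2\leq k$ elements.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:C}}
In Theorem~\ref{thm:A}, the disjoint union of $Y_1,\dots,Y_s$ is a $k$-point extension, given by a cocycle $c$. Proposition~\ref{prop:amenable} provides a set that strictly carries $c$. Let $X=X_W$ be the subshift from Proposition~\ref{prop:window}. Then (1) and (3) hold. Every invariant measure on $X$ projects to $\nu$, and so it is concentrated on $\beta^{-1}(H_1)$. Hence (2) follows from Remark~\ref{rem:degrees}.

In Theorem~\ref{thm:C}, the implication (1)$\Rightarrow$(2) is Proposition~\ref{prop:necessary}. Proposition~\ref{prop:window} for the trivial cocycle, together with Remark~\ref{rem:degrees}, gives (2)$\Rightarrow$(3). The implication (3)$\Rightarrow$(1) is immediate.\qed

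\section{Applications and an example}\label{sec:applications}

\subsection{Proof of Corollary~\ref{cor:congruence}}
Fix a finite symmetric generating set of $G$. If $\mathbf G^\circ$ is perfect, then the Cayley graphs of the reductions of $G$ modulo $p^n$, $n\in\N$, form a family of expanders \cite{SG19}. So the action on $H$ has a spectral gap, and (1) follows from Theorem~\ref{thm:SE}.

Otherwise, let $\mathbf N=[\mathbf G^\circ,\mathbf G^\circ]$ and let $N=H\cap\mathbf N(\Q_p)$. This is a closed normal subgroup of $H$. The image $G'$ of $G$ in $H/N$ is isomorphic to a Zariski dense subgroup of an algebraic group of positive dimension with abelian identity component. Thus $G'$ is infinite and virtually abelian. By Proposition~\ref{prop:amenable}, some subset of $H/N$ strictly carries the trivial cocycle of $G'$. Its preimage in $H$ is compact, nowhere dense and of positive measure, and it satisfies \eqref{eq:ss} at every point. Proposition~\ref{prop:window} now gives (2).\qed

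\subsection{Sequence entropy}
For an open cover $\mathcal C$, let $\mathcal N(\mathcal C)$ be the least size of a subcover. The \textbf{topological sequence entropy} $h^*(X)$ is the supremum of
\[
\limsup_{n\to\infty}\frac1n\log\mathcal N\Bigl(\bigvee_{j=1}^ng_j^{-1}\mathcal C\Bigr)
\]
over all open covers $\mathcal C$ of $X$ and all sequences $(g_j)$ in $G$. Bounds of the following kind are known \cite{FGJO21,LXZ25}. We give a short proof that applies to arbitrary groups, in which the lower bound follows the idea of \cite{FGJO21}.

\begin{lemma}\label{lem:entropy}
Let $X$ be almost automorphic. If almost all fibres have at least $k$ elements, then $h^*(X)\geq\log k$. If all fibres have at most $k$ elements, then $h^*(X)\leq\log k$.
\end{lemma}
\begin{proof}
For the first claim, use a countable base to find open sets $U_i$, $i\in[k]$, with disjoint closures, such that the set $K$ of all $h$ for which $F(h)$ meets every $U_i$ has positive measure. The sets $O_i=\{h:F(h)\subseteq U_i\}$ are open. Since points with singleton fibres are dense in $X$ and $q$ is open, we have $K\subseteq\ol{O_i}$.

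We construct $g_1,g_2,\ldots\in G$ and points $h_w\in H$, for words $w\in[k]^n$, such that
\[
g_jh_w\in O_{w_j}\ \text{ for } j\leq n\qquad\text{and}\qquad\nu\Bigl(\bigcap_{w\in[k]^n}Kh_w^{-1}\Bigr)>0.
\]
Start with $h_\emptyset=1_H$. Given stage $n$, pick $a$ in the intersection, so that $ah_w\in K$ for all $w$. Choose $h_{wi}$ with $ah_{wi}\in O_i$, so close to $h_w$ that both conditions persist. This is possible because translation is continuous in $L^1(\nu)$. Then take $g_{n+1}$ with image in $H$ close to $a$. For the cover by the sets $X\setminus\bigcup_{j\neq i}\ol{U_j}$, the sequence $(g_j)$ has entropy $\log k$.

For the second claim, give $Z$ an invariant metric and let $\mathcal C$ be an open cover. By upper semicontinuity and compactness, there is $\delta>0$ such that the preimage of each $\delta$-ball in $Z$ is covered by $k$ members of $\mathcal C$. The group permutes these balls. So if $m$ of them cover $Z$, then $\mathcal N(\bigvee_{j\leq n}g_j^{-1}\mathcal C)\leq mk^n$.
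\end{proof}

\begin{corollary}\label{cor:entropy}\leavevmode
\begin{enumerate}
\item If $G$ has property {\rm(T)}, then every almost automorphic $G$-system of finite topological sequence entropy is regular.
\item If $G$ is countably infinite, amenable and residually finite, then for every $k\geq2$ there is a free, uniquely ergodic, irregular Toeplitz subshift $X\subseteq\{0,1\}^G$ with $h^*(X)=\log k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assertion (1) follows from Lemma~\ref{lem:entropy} and Theorem~\ref{thm:SE}. For (2), let $H$ be an odometer of $G$. By \cite{Dy59,OW80}, it is measurably orbit equivalent to an irrational rotation. The product of this rotation with a cyclic permutation of $[k]$ is an ergodic $k$-point extension. The orbit equivalence transports it to an ergodic $k$-point extension of $H$. Now apply Theorem~\ref{thm:A} with $s=1$, and Lemma~\ref{lem:entropy}.
\end{proof}

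Part (1) should be compared with the theorem that tame almost automorphic systems are regular \cite{FGJO21}. Uniquely ergodic examples with prescribed sequence entropy were asked for in \cite{GLM25}. Liu \cite{Li26} constructed them for finitely generated virtually abelian groups.

\subsection{Irregular Toeplitz subshifts with countable fibres}
Finally, we show that regularity cannot be added to the conclusion of Theorem~\ref{thm:T}.

\begin{proposition}
Over every odometer $H$ there is an irregular binary Toeplitz subshift all of whose fibres are countable.
\end{proposition}
\begin{proof}
Take a compact nowhere dense set $K$ of positive measure. Let $B$ and $J$ be as in Lemma~\ref{lem:marker}, and replace $K$ by the compact set $K\cap B$. Let $(z_j)$ be a sequence in $K$ all of whose tails are dense. Let $S_j\ni1_G$ be finite symmetric sets increasing to $G$. We choose clopen balls $B_j\subseteq B$ and points $p_j\in B\setminus K$, all within distance $1/j$ of $z_j$, such that
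\begin{itemize}
\item[(a)] $S_jB_j\cap K=\emptyset$, and $gB_j\cap B_j=\emptyset$ for $g\in S_j\setminus\{1_G\}$;
\item[(b)] $B_j\cap S_iB_i=\emptyset$ for $i<j$;
\item[(c)] $p_i\notin B_j$ for all $i,j$.
\end{itemize}
At step $j$, a small neighbourhood of $z_j$ avoids $\bigcup_{i<j}(S_iB_i\cup\{p_i\})$. Pick two distinct points of this neighbourhood outside the meagre set $GK$. One of them serves as $p_j$, and the other as the centre of a sufficiently small ball $B_j$.

The set $W'=K\cup\bigcup_jB_j$ is proper, and $\partial W'=K$ by (c). So $W=\ol J\cup W'$ is proper and irredundant. The subshift $X_W$ is irregular, because the fibres over $K$ are not singletons.

Fibres over points outside $GK$ have at most two elements. For $h\in GK$, two arrays in $\beta^{-1}(h)$ can differ only at positions $g$ with $gh\in K$. Suppose some array in this fibre has the value $1$ at two such positions $g\neq g'$. Then there are points $y\in\Omega_W$ arbitrarily close to $h$ with $gy\in B_i$ and $g'y\in B_j$, where $i,j\to\infty$ as $y\to h$. Once $g'g^{-1}\in S_{\min(i,j)}$, this contradicts (a) or (b). Hence each array has the value $1$ at no more than one of these positions, and the fibre is countable.
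\end{proof}

\end{document}
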